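\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\F{\mathcal{F}}
\def\dd{\,\mathrm{d}}
\def\<{\langle}
\def\>{\rangle}

\begin{document}

\title{\Large\bf The exact order of growth of superdiffusions\\ in an arbitrary environment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be the superdiffusion on $\R^d$ associated with $Lu+\beta u-ku^2$. Suppose that the generalized principal eigenvalue $\lambda_2$ of $L+\beta$ is positive, and let $\lambda_\infty$ be the $L^\infty$-growth bound. We find the order of growth of $X$ with no hypothesis on the asymptotics of its mean. On the event of local survival, the total mass $\|X_t\|$ stays within a tight factor of the deterministic function $(\E\|X_t\|^\alpha)^{1/\alpha}$, for every $0<\alpha<\lambda_2/\lambda_\infty$.

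For bounded coefficients we prove two finer theorems. They apply to the local mass, and to the total mass when $\lambda_\infty=\lambda_2$, which includes super-Brownian motion with any bounded potential. The first is an almost sure ratio limit theorem. The second is a Seneta--Heyde theorem: the normalized mass is relatively compact for convergence in probability, and all its limits are finite and positive on local survival. Subsequences cannot be avoided in general.

For super-Brownian motion we show that the mean itself is a correct normalization when $\lambda_2$ is less than twice the large-scale average of $\beta$. The constant two is optimal, and i.i.d.\ environments exhibit a phase transition.
\end{abstract}

\tableofcontents

\medskip
\noindent{\bf AMS Subject Classifications}: Primary 60J80; Secondary 60J68, 60F15, 60K37

\medskip
\noindent{\bf Keywords and Phrases}: superdiffusion, total mass, Seneta--Heyde norming, ratio limit theorem, Kesten--Stigum theorem, growth bound, random environment.

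\section{Introduction}

\subsection{Model}

Let $L=\frac12\nabla\cdot a\nabla+b\cdot\nabla$ on $\R^d$, $d\ge1$. Our standing assumptions are the following.
\begin{itemize}
\item[(1)] The matrix $a(x)$ is symmetric, with eigenvalues between two positive constants. The first derivatives of $a$ and $b$ are locally H\"older continuous, and $|b(x)|\le C(1+|x|)$.
\item[(2)] The functions $\beta$ and $k$ are locally H\"older continuous, $k>0$, and $B:=\sup\beta<\infty$.
\end{itemize}
The $L$-diffusion $(\xi,\Pi_x)$ need not be reversible. Put
\[
P_tg(x)=\Pi_x\Big[\exp\Big(\int_0^t\beta(\xi_s)\dd s\Big)g(\xi_t)\Big].
\]
For bounded $g\ge0$, let $V_tg$ be the minimal nonnegative solution of
\begin{equation}\label{pde}
\partial_tu=Lu+\beta u-ku^2
\end{equation}
with initial value $g$. The superdiffusion $X$ is the Markov process of finite measures with
\[
\E_\nu e^{-\<g,X_t\>}=e^{-\<V_tg,\nu\>},\qquad \E_\nu\<g,X_t\>=\<P_tg,\nu\>;
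\]
see \cite{EP,ERS,Li}. We use a right continuous version, with filtration $(\F_t)$, and write $\|X_t\|=\<1,X_t\>$. A nonzero, finite, compactly supported initial measure $\mu$ is fixed, and $\P,\E$ stand for $\P_\mu,\E_\mu$.

Let $\lambda_2$ be the supremum of the principal Dirichlet eigenvalues of $L+\beta$ over all balls, and let $\lambda_\infty=\lim_{t\to\infty}t^{-1}\log\|P_t1\|_\infty$. Then $\lambda_2\le\lambda_\infty\le B$. If $L=\frac12\Delta$ and $\beta$ is bounded, then $\lambda_2=\lambda_\infty$ by \cite{S80}. \emph{We assume throughout that $\lambda_2>0$.} The event of \emph{local survival},
\[
S=\Big\{\limsup_{t\to\infty}X_t(K)>0\text{ for some ball }K\Big\},
\]
then has positive probability.

\subsection{Motivation}

Engl\"ander, Ren and Song \cite{ERS} looked for the scale on which $\|X_t\|$ grows. Their candidate was $e^{\lambda_\infty t}$, and their examples show that it can be too large or too small. This leaves a more basic question: does the total mass have any deterministic scale?

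For Galton--Watson processes the answer is classical. The Kesten--Stigum theorem \cite{KS} decides when the mean is the right scale, and the Seneta--Heyde theorem \cite{Se,He} supplies a scale when it is not. We prove counterparts of these theorems in environments that have no structure, such as periodicity or a limit at infinity.

\subsection{Known results}

Engl\"ander and Kyprianou \cite{EK} identified $\lambda_2$ as the upper exponential rate of local growth. In \cite{ERS}, $\lambda_\infty$ is shown to bound the global rate, and to be attained under a uniformity condition on $P_t1$. The scale $e^{\lambda_\infty t}$ is shown there to be exact when an eigenfunction is bounded between positive constants and a second moment condition holds. For general branching Markov processes, Maillard and Tough \cite{MT} bracket the global exponent between two generalized eigenvalues, which may differ. Rossi and Tough \cite{RT} show that branching Brownian motion in a domain can survive without surviving locally exactly when $d\ge7$. This is one reason to state limit theorems on $S$.

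Results finer than an exponent rest, as far as we know, on prior information about $P_t$. The laws of large numbers in \cite{AH,ET,EW,CRW,EKW} require $L+\beta-\lambda_2$ to be product-critical, which means that its ground state transform is positive recurrent. The Seneta--Heyde theorem of Ren, Song and Zhang \cite{RSZ} assumes intrinsic ultracontractivity. Outside the product-critical class, Wang \cite{Wa} treats constant coefficients, and Jonckheere and Saglietti \cite{JS} assume precise asymptotics for the mean semigroup. For branching Brownian motion among Poissonian obstacles, Engl\"ander \cite{En} determines the logarithm of the population up to $o(t/(\log t)^{2/d})$.

\subsection{Our main results}

The first theorem needs only the standing assumptions.

\begin{theorem}[Order of the total mass]\label{T1}
Let $0<\alpha<\lambda_2/\lambda_\infty$ and $c_t=(\E\|X_t\|^\alpha)^{1/\alpha}$. Then
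\[
\lim_{r\to\infty}\liminf_{t\to\infty}\P\big(r^{-1}c_t\le\|X_t\|\le rc_t\,\big|\,S\big)=1 ,
\]
and $\log\|X_t\|=\log c_t+O(\log t)$ almost surely on $S$.
\end{theorem}

\begin{definition}[Bounded environment]
The environment is \emph{bounded} if $b$, $\beta$, $k$ and $1/k$ are bounded. A function $f$ is \emph{admissible} if either $0\le f\in C_c^2(\R^d)$ and $f\not\equiv0$, or $f\equiv1$ and $\lambda_\infty=\lambda_2$.
\end{definition}

We write $Y_t=\<f,X_t\>$. In a bounded environment, comparison with the equation $u'=Bu-(\inf k)u^2$ gives a constant $\bar u$ such that
\begin{equation}\label{ubar}
V_tg\le\bar u\qquad\text{for all }t\ge1,\ g\ge0 .
\end{equation}

An \emph{eigenfunction} will always mean a positive solution $h$ of $(L+\beta-\lambda_2)h=0$. At least one exists. For each, $e^{-\lambda_2t}\<h,X_t\>$ is a nonnegative supermartingale, and we call its limit $W(h)$. The $h$-\emph{process}, with laws $\Pi^h_x$, is the diffusion generated by $L+(a\nabla\log h)\cdot\nabla$. The operator $L+\beta-\lambda_2$ is \emph{critical} if an $h$-process is recurrent. In that case this operator and its formal adjoint have unique eigenfunctions $\phi$ and $\widetilde\phi$, up to constant multiples. For these facts see \cite[Chapter 4]{Pi}.

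\begin{theorem}[Strong ratio limit theorem]\label{T2}
Let the environment be bounded and let $f$ be admissible. The following hold almost surely on $S$.
\begin{itemize}
\item[(1)] $Y_{t+s}/Y_t\to e^{\lambda_2s}$ as $t\to\infty$, locally uniformly in $s$.
\item[(2)] If $f$ has compact support, the measures $X_t/Y_t$ are vaguely relatively compact as $t\to\infty$. Every limit has a positive density $\widetilde h$ with $(L^*+\beta-\lambda_2)\widetilde h=0$. In particular, if $L+\beta-\lambda_2$ is critical, then
\[
\frac{\<g,X_t\>}{\<f,X_t\>}\longrightarrow\frac{\int g\widetilde\phi\dd x}{\int f\widetilde\phi\dd x}\qquad\text{for all }g\in C_c(\R^d).
\]
\end{itemize}
\end{theorem}

The last statement includes the null recurrent case, and it holds even if $W(\phi)=0$.

The next theorem is our main result. It says that the size of the population at a late time is decided, up to a factor close to one, by its early history. The colonization of distant favorable regions creates no new randomness in the limit.

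\begin{theorem}[Seneta--Heyde theorem]\label{T3}
Let the environment be bounded, let $f$ be admissible, and put $c_t=(\E Y_t^\alpha)^{1/\alpha}$ with $0<\alpha<1$.
\begin{itemize}
\item[(1)] Every sequence of times tending to infinity has a subsequence along which $Y_t/c_t$ converges almost surely. The limit $Z$ is finite, and it is positive almost surely on $S$.
\item[(2)] For each such limit, either $\E Z=\infty$ or $Z=W(h)$ for some eigenfunction $h$.
\item[(3)] Suppose that $L+\beta-\lambda_2$ is critical and $\P(W(\phi)>0)>0$; the latter is automatic if $\phi$ is bounded. Then $Y_t/c_t$ converges in probability, as $t\to\infty$, to a positive constant multiple of $W(\phi)$.
\end{itemize}
\end{theorem}

We next ask when $c_t$ can be replaced by the mean. Define the \emph{lower average} of $\beta$ by
\[
\bar\beta=\inf_{0<\delta<1}\ \liminf_{|y|\to\infty}\ \frac1{|B(y,\delta|y|)|}\int_{B(y,\delta|y|)}\beta\dd x .
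\]
Thus $\bar\beta\ge\liminf_{|x|\to\infty}\beta(x)$. For a bounded stationary ergodic field, the ergodic theorem shows that $\bar\beta$ is almost surely the mean of the field. We write $\asymp$ for positive functions whose ratio is bounded above and below for large $t$.

\begin{theorem}[Kesten--Stigum theorem]\label{T4}
Let $L=\frac12\Delta$, let the environment be bounded, and let $f$ be admissible. Assume that
\begin{equation}\label{two}
\lambda_2<2\bar\beta .
\end{equation}
Then $c_t\asymp\E Y_t$, and $\limsup_{t\to\infty}Y_t/\E Y_t<\infty$ almost surely. If $P_tf/P_tf(0)\to h$ pointwise, as $t\to\infty$ or along a sequence, then along the same times
\[
\frac{Y_t}{\E Y_t}\longrightarrow\frac{W(h)}{\<h,\mu\>}\qquad\text{almost surely and in }L^1 ,
\]
and $W(h)>0$ almost surely on $S$.
\end{theorem}

By Corollary \ref{mean}, the functions $P_tf/P_tf(0)$ are relatively compact and their limits are eigenfunctions. So Theorem \ref{T4} gives a full limit when the eigenfunction is unique up to multiples, and also when $\beta$ and $f$ are radial.

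\begin{remark}[Sharpness and scope]
Section \ref{iid} shows that the constant $2$ in \eqref{two} cannot be increased, and that $\alpha=1$ is not allowed in Theorems \ref{T1} and \ref{T3}. Section \ref{osc} shows that subsequences are needed in Theorem \ref{T3}(1), whatever normalization is used. We do not treat the case $\lambda_2=2\bar\beta$, or survival without local survival. Our local regularity assumptions are stronger than those of \cite{ERS}.
\end{remark}

\begin{remark}[Origin of the methods]
Deducing tightness from branching at early times is an idea of Dekking and Host \cite{DH}, who used it for extremal particles. Lemma \ref{ratio} combines the binomial argument of Kingman and Orey \cite{KO} with the use of Harnack's inequality by Kor\'anyi and Taylor \cite{KT}. Building martingales from subsequential limits goes back to Cohn \cite{Co}; see also \cite{BK}. Appendix B uses the exponential weights of Davies \cite{Da}, in a form suggested by Ledrappier's inequality between speed and entropy \cite{Le}.
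\end{remark}

\subsection{Outline}

Section 2 contains examples. Theorem \ref{T1} is proved in Section 3, Theorems \ref{T2} and \ref{T3} in Section 4, and Theorem \ref{T4} in Section 5. The estimates on the linear semigroup are collected in two appendices, which do not depend on the rest of the paper.

\section{Examples}

In this section $L=\frac12\Delta$, $k\equiv1$ and $f\equiv1$.

\subsection{Critical perturbations of a constant}

Let $d\ge3$ and $\beta=\lambda+q$, where $\lambda>0$, $q$ has compact support, and $\frac12\Delta+q$ is critical. Then $\lambda_2=\bar\beta=\lambda$. Simon \cite{S81} proved that $P_t1(x)\sim e^{\lambda t}\ell_d(t)h(x)$ for an eigenfunction $h$, where $\ell_3(t)=\sqrt t$, $\ell_4(t)=t/\log t$, and $\ell_d(t)=t$ for $d\ge5$. In this situation \cite{ERS} gives $\limsup e^{-\lambda t}\|X_t\|=\infty$ with positive probability. Theorem \ref{T4} gives
\[
\frac{\|X_t\|}{e^{\lambda t}\ell_d(t)}\longrightarrow W(h)\qquad\text{almost surely,}
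\]
with a limit that is positive on $S$.

\subsection{A phase transition in an i.i.d.\ environment}\label{iid}

Let $d=1$, $\mu=\delta_0$ and $0<\beta_0<\lambda/2$. Let $\chi\ge0$ be smooth, even and supported in $[-1,1]$, with $\sum_n\chi(x-n)=1$. Let $(\omega_n)_{n\in\mathbb Z}$ be i.i.d.\ Bernoulli variables with parameter $p\in(0,1)$, and write $\mathbf E$ for expectation over them. Put
\[
\beta(x)=\beta_0+(\lambda-\beta_0)\sum_n\omega_n\chi(x-n).
\]
Almost surely $\lambda_2=\lambda$ and $\bar\beta=\beta_0+p(\lambda-\beta_0)$. Theorems \ref{T1}--\ref{T3} apply for every $p$, and Theorem \ref{T4} applies for $p$ close to one.

\begin{proposition}
If $p$ is small enough, then for almost every environment $\|X_t\|/\E\|X_t\|\to0$ in probability.
\end{proposition}

\begin{proof}
Let $\kappa_0=\sqrt{2(\lambda-\beta_0)}$, so that $\kappa_0^2>\lambda$. Let $T_y$ be the hitting time of $y$. Define an increasing eigenfunction $h_+$ by $h_+(0)=1$ and
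\[
\frac{h_+(x)}{h_+(y)}=\Pi_x\exp\Big(-\int_0^{T_y}(\lambda-\beta)(\xi_s)\dd s\Big),\qquad x<y .
\]
Define $h_-$ symmetrically. The function $g=h_+'/h_+$ is stationary under integer shifts, takes values in $(0,\kappa_0]$, and solves $g'=2(\lambda-\beta)-g^2$. Hence $h_+$ tends to $0$ at $-\infty$ and to $\infty$ at $+\infty$. So every eigenfunction with $h(0)=1$ is a convex combination of $h_+$ and $h_-$.

The averaged time that the $h_+$-process needs to go from $0$ to $1$ is
\[
\mathsf m=2\,\mathbf E\int_0^1\int_{-\infty}^x\frac{h_+(y)^2}{h_+(x)^2}\dd y\dd x .
\]
It is finite, because $h_+$ gains a factor at least $\cosh\kappa_0$ across each interval $[n,n+1]$ with $\omega_n=\omega_{n+1}=0$. The ergodic theorem for successive hitting times, as in \cite{So}, gives $\xi_s/s\to1/\mathsf m$. Therefore
\[
s^{-1}\log h_+(\xi_s)\to\mathsf m^{-1}\,\mathbf E\int_0^1g\dd x\qquad\Pi_0^{h_+}\text{-almost surely.}
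\]
Under the monotone coupling of the environments, $g\uparrow\kappa_0$ as $p\downarrow0$, and so $\mathsf m\to1/\kappa_0$. The limit above then tends to $\kappa_0^2$, and it exceeds $\lambda$ for small $p$. The same holds for $h_-$.

By \eqref{ubar}, $V_t\theta\le P_s(\bar u\wedge\theta P_{t-s}1)$ for $t\ge s+1$. Take $\theta=1/P_t1(0)$. Corollary \ref{mean} gives
\[
\limsup_{t\to\infty}V_t\theta(0)\le P_s\big(\bar u\wedge e^{-\lambda s}(h_++h_-)\big)(0)\le\sum_\pm\Pi_0^{h_\pm}\Big[1\wedge\frac{\bar ue^{\lambda s}}{h_\pm(\xi_s)}\Big].
\]
The right side tends to zero as $s\to\infty$.
\end{proof}

Here $\lambda_2/\bar\beta$ can be as close to $2$ as we like. Letting $\beta$ depend on one coordinate gives the same example in every dimension.

\subsection{An environment with no limit}\label{osc}

Let $d=1$, $\mu=\delta_0$ and $\beta_0<\lambda<2\beta_0$, with $\kappa_0$ as above. Consider smooth $\beta$ with values in $[\beta_0,\lambda]$ and equal to $\beta_0$ on $[-1,1]$. They all satisfy \eqref{two}. Put
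\[
D_t=\frac{P_t1(1)-P_t1(-1)}{P_t1(0)},\qquad \delta=\frac{\cosh\kappa_0-1}2 .
\]

Suppose first that $\beta=\beta_0$ on $(-\infty,-R]$ and $\beta=\lambda$ on $[R,\infty)$. Since $e^{-\beta_0t}P_t1$ increases with $t$, the strong Markov property gives $P_t1(x)\le P_t1(-R)$ for $x\le-R$. Every limit $h$ of $P_t1/P_t1(0)$ is therefore convex and bounded near $-\infty$, hence nondecreasing. It follows that $h(1)-h(-1)\ge2\delta$. So $D_{t_1}>\delta$ for some large $t_1$.

This strict inequality survives any change of $\beta$ outside a long enough interval. Change $\beta$ there so that it equals $\lambda$ far to the left and $\beta_0$ far to the right. We find $t_2>t_1+1$ with $D_{t_2}<-\delta$. Continuing in this way produces a $\beta$ for which $P_t1/P_t1(0)$ has two different limit points $h_1,h_2$.

If some $\|X_t\|/c'_t$ had a finite nonzero limit in probability, then $W(h_1)$ and $W(h_2)$ would be proportional, by Theorem \ref{T4}. Both have mean one, so they would be equal. Conditioning on $\F_1$ would give $\<h_1-h_2,X_1\>=0$ almost surely, contrary to the variance formula \eqref{var}.

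\section{Proof of Theorem \ref{T1}}

The map $g\mapsto V_tg$ is monotone, $V_tg\le P_tg$, and $\theta\mapsto V_t(\theta g)(x)$ is continuous and concave, with value $0$ at $0$. On $B(0,R)$, the function $C(t^{-1}+(R^2-|x|^2)^{-2})$ is a supersolution of \eqref{pde} for large $C$. Hence $V_tg$ is locally bounded, uniformly in $t\ge1$ and $g$. The parabolic Harnack inequality \cite{AS} then gives, for each ball $K$,
\begin{equation}\label{harnack}
\sup_KV_tg\le C_K\inf_KV_{t+1}g,\qquad t\ge2,\ g\ge0 .
\end{equation}

\begin{lemma}\label{local}
Let $0<\gamma<\lambda_2$. There is a nonzero $0\le\varphi\in C_c(\R^d)$ such that
\begin{equation}\label{sub}
V_s(\epsilon\varphi)\ge(\epsilon e^{\gamma s}\wedge1)\varphi,\qquad \epsilon>0,\ s\ge0 .
\end{equation}
Moreover, $\P(S)>0$, and $\liminf_{t\to\infty}e^{-\gamma t}\<\varphi,X_t\>>0$ almost surely on $S$.
\end{lemma}

\begin{proof}
Choose a ball $D$ with principal eigenvalue $\lambda_D>\gamma$. Let $\varphi$ be its principal eigenfunction, extended by zero and scaled so that $k\varphi\le\lambda_D-\gamma$. The right side of \eqref{sub} is a subsolution of \eqref{pde} in $D$ that vanishes on $\partial D$. This proves \eqref{sub}.

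By \eqref{sub}, $\exp(-e^{-\gamma t}\<\varphi,X_t\>)$ is a supermartingale. So $e^{-\gamma t}\<\varphi,X_t\>$ converges in $[0,\infty]$, and the event $A$ that its limit is zero satisfies $\P_\nu(A)\le e^{-\<\varphi,\nu\>}$. This event is shift invariant, so the Markov property at time one gives $\P_\nu(A)\le e^{-\<V_1\varphi,\nu\>}$. The function $V_1\varphi$ is continuous and strictly positive. Thus $\P(A)<1$, and L\'evy's zero-one law shows that on $A$ the mass of every ball tends to zero. Hence $S=A^c$ almost surely.
\end{proof}

Let $f\ge0$ be bounded, continuous and nonzero, and let $Y_t=\<f,X_t\>$. Since $V_1f$ dominates a multiple of $\varphi$, there is $t_0\ge2$ such that $V_tf\ge\varphi$ for $t\ge t_0$. For these $t$, define
\[
m_t=\max\{m>0:\ V_t(f/m)\ge\varphi\}\in[1,\infty).
\]
This number does not depend on $\mu$. It is nondecreasing in $t$, because $V_s\varphi\ge\varphi$. In what follows, tightness always refers to $t\to\infty$.

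\begin{lemma}\label{time}
Let $t\ge t_0$ and $s\ge1$.
\begin{itemize}
\item[(a)] $\P(Y_{t+s}\le m_t\mid\F_s)\le\exp(1-\<\varphi,X_s\>)$. Consequently, $\sup_{t\ge t_0}\P(Y_{t+s}\le m_t\mid S)\to0$ as $s\to\infty$.
\item[(b)] $\<V_t(f/m_{t+s}),\mu\>\le Ce^{-\gamma s}$ and $\P(Y_t\ge m_{t+s})\le Ce^{-\gamma s}$.
\item[(c)] Suppose that for some $\Lambda>0$,
\begin{equation}\label{growth}
m_{t+s}\le C_0e^{\Lambda s}m_t\qquad\text{for all }t\ge t_0,\ s\ge0 .
\end{equation}
Then $\P(Y_t\ge rm_t)\le Cr^{-\gamma/\Lambda}$ for $r>0$, the variables $\log(Y_t/m_t)$ are tight under $\P(\cdot\mid S)$, and $(\E Y_t^\alpha)^{1/\alpha}\asymp m_t$ for $0<\alpha<\gamma/\Lambda$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We have $\E(e^{-Y_{t+s}/m_t}\mid\F_s)\le e^{-\<\varphi,X_s\>}$. Apply Markov's inequality, and recall that $\<\varphi,X_s\>\to\infty$ on $S$.

(b) Let $K$ contain the supports of $\mu$ and $\varphi$. For $m>m_{t+s}$, put $\epsilon=\sup_KV_t(f/m)$. By \eqref{harnack}, $V_{t+1}(f/m)\ge c\epsilon\varphi$. By \eqref{sub},
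\[
V_{t+s}(f/m)\ge(c\epsilon e^{\gamma(s-1)}\wedge1)\varphi .
\]
The left side does not dominate $\varphi$, so $c\epsilon e^{\gamma(s-1)}<1$. Letting $m\downarrow m_{t+s}$ gives the first bound. The second follows from $\E(1-e^{-Y_t/m})\le\<V_t(f/m),\mu\>$.

(c) For large $r$, the tail bound is (b) with $C_0e^{\Lambda s}=r$. Part (a) and the inequality $m_{t-s}\ge m_t/(C_0e^{\Lambda s})$ give tightness from below. The tail bound gives the upper bound on the moment, and tightness gives the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Take $f\equiv1$, and choose $\gamma<\lambda_2$ and $\Lambda>\lambda_\infty$ with $\alpha<\gamma/\Lambda$. For a constant $\theta$ we have $V_{t+s}\theta\le V_t(\theta\|P_s1\|_\infty)$. Hence $m_{t+s}\le\|P_s1\|_\infty m_t$, and \eqref{growth} holds. Lemma \ref{time}(c) gives $c_t\asymp m_t$ and the first assertion.

Let $A$ be a large constant. By Lemma \ref{time}(c) and Borel--Cantelli, $\|X_n\|\le n^Am_n$ for all large integers $n$. By Lemma \ref{time}(a),
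\[
\P\big(\|X_n\|\le m_{n-\log n},\ \<\varphi,X_{\log n}\>\ge n^{\gamma/2}\big)\le\exp(1-n^{\gamma/2}).
\]
With Lemma \ref{local} and \eqref{growth}, this shows that $\|X_n\|\ge n^{-A}m_n$ eventually on $S$.

Between integers we use the supermartingale $e^{-Bt}\|X_t\|$. The maximal inequality gives
\[
\P\Big(\sup_{n\le t\le n+1}\|X_t\|>n^2e^B\|X_n\|\Big)\le n^{-2},
\]
and optional stopping gives
\[
\P\Big(\inf_{n-1\le t\le n}\|X_t\|<n^{-A-2}m_n,\ \|X_n\|\ge n^{-A}m_n\Big)\le e^Bn^{-2}.
\]
Another application of Borel--Cantelli finishes the proof.
\end{proof}

\section{Proofs of Theorems \ref{T2} and \ref{T3}}

From now on the environment is bounded, $f$ is admissible, and $\lambda=\lambda_2$. By \eqref{rate}, $\E Y_t=e^{\lambda t+o(t)}$. We use two standard facts \cite{Li}. First, for bounded $g\ge0$,
\begin{equation}\label{var}
\mathrm{Var}_\nu\<g,X_r\>=2\int_0^r\big\<P_s\big(k(P_{r-s}g)^2\big),\nu\big\>\dd s\le Ce^{Br}\|g\|_\infty\<P_rg,\nu\> .
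\end{equation}
Second, for $g\in C_c^2$ or $g\equiv1$,
\begin{equation}\label{mp}
\mathcal M^g_t=\<g,X_t\>-\int_0^t\<(L+\beta)g,X_s\>\dd s
\end{equation}
is a continuous martingale with quadratic variation $2\int_0^t\<kg^2,X_s\>\dd s$.

\subsection{Preparation for the proofs}

Call a random function of $t$ \emph{negligible} if it is almost surely $O(e^{(\lambda-\eta)t})$ for some constant $\eta>0$. The symbol $N_t$ denotes a negligible function. It may change from line to line and may depend on the fixed parameters.

\begin{proposition}\label{add}
For every $\epsilon>0$,
\begin{equation}\label{addeq}
\sup_{0\le s\le1}|Y_{t+s}-e^{\lambda s}Y_t|\le\epsilon Y_t+N_t .
\end{equation}
\end{proposition}

\begin{proof}
Fix $\tau>0$ with $1/\tau\in\mathbb N$. Until the last sentence of the proof, $t$ runs through $\tau\mathbb N$.

\emph{Step 1: the recent past is almost deterministic.} Put $\rho=\lambda/(8B)$ and $M_r^t=\<P_{t-r}f,X_r\>=\E(Y_t\mid\F_r)$. Doob's inequality and \eqref{var} give
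\[
\E\sup_{(1-2\rho)t\le r\le t}|M_r^t-Y_t|^2\le Ce^{2\rho Bt}\,\E Y_t=e^{5\lambda t/4+o(t)} .
\]
By Borel--Cantelli, almost surely
\begin{equation}\label{noise}
\sup_{(1-2\rho)t\le r\le t}|M_r^t-Y_t|=O(e^{3\lambda t/4}).
\end{equation}

\emph{Step 2: lattice times.} Fix $\delta\in(0,1/24)$. Let $n=\lfloor\rho t/\tau\rfloor$, $\ell=\lceil\delta n\rceil$ and $a_j=\<P_{j\tau}f,X_{t-n\tau}\>$. Since $\E a_{n\pm\ell}=\E Y_{t\pm\ell\tau}$, Borel--Cantelli gives
\[
a_{n\pm\ell}\le e^{\lambda(t\pm\ell\tau)+\delta\ell}\qquad\text{for all large }t .
\]
If $a_n\ge e^{\lambda t-\delta\ell}$, then $(a_{n\pm\ell}/a_n)^{1/\ell}\le e^{\pm\lambda\tau+2\delta}$, and Lemma \ref{ratio} gives
\[
|a_{n-1}-e^{-\lambda\tau}a_n|\le C_\tau'\delta\,a_n .
\]
Otherwise both $a_n$ and $a_{n-1}\le C_\tau a_n$ are $O(e^{\lambda t-\delta\ell})$, which is negligible. By \eqref{noise}, $a_n-Y_t$ and $a_{n-1}-Y_{t-\tau}$ are negligible. In both cases, therefore,
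\[
|Y_{t-\tau}-e^{-\lambda\tau}Y_t|\le C'_\tau\delta\,Y_t+N_t .
\]
Take $\delta$ small and iterate at most $2/\tau$ times. For every $\epsilon>0$ we obtain
\begin{equation}\label{lattice}
|Y_{t+s}-e^{\lambda s}Y_t|\le\epsilon Y_t+N_t,\qquad s\in\tau\mathbb N\cap[0,2].
\end{equation}

\emph{Step 3: all times.} Let $g\ge0$ be bounded, and compactly supported unless $f\equiv1$. Then $g\le C_gP_sf$ for $1\le s\le2$. By \eqref{noise} and \eqref{lattice},
\begin{equation}\label{dom}
\sup_{t\le r\le t+1}\<g,X_r\>\le C_g\sup_{t\le r\le t+1}M_r^{t+2}\le C_g(2e^{2\lambda}Y_t+N_t),
\end{equation}
where $N_t$ does not depend on $g$. Doob's inequality gives $\E\sup_{r\le t+1}|\mathcal M^f_r|^2\le e^{\lambda t+o(t)}$, so $\mathcal M^f$ is negligible. Now apply \eqref{mp}, and \eqref{dom} with $g=|(L+\beta)f|$. This yields
\[
\sup_{t\le r\le t+\tau}|Y_r-Y_t|\le C\tau Y_t+N_t ,
\]
with $C$ independent of $\tau$. Together with \eqref{lattice}, for small $\tau$, this proves \eqref{addeq} for all real $t$.
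\end{proof}

\subsection{Proof of Theorem \ref{T2}}

(1) Use \eqref{dom} with $\tau=1$ and $g=\varphi$, and let $\gamma\uparrow\lambda$ in Lemma \ref{local}. We get $\liminf t^{-1}\log Y_t\ge\lambda$ on $S$, first along the integers and then, by \eqref{addeq}, along all times. Every negligible function is therefore $o(Y_t)$ on $S$, and (1) follows from Proposition \ref{add}.

(2) Relative compactness follows from \eqref{dom} and (1). Choose a countable set of admissible functions whose span is dense in $C_c^2$. Almost surely on $S$, each $g$ in this set satisfies (1) and $\mathcal M^g_t=o(Y_t)$. Suppose that $X_{t_i}/Y_{t_i}\to\nu$ vaguely. Then $\<f,\nu\>=1$, and $X_{t_i+s}/Y_{t_i}\to e^{\lambda s}\nu$ for $0\le s\le1$, with uniformly bounded masses on compact sets. Divide the increment of \eqref{mp} over $[t_i,t_i+1]$ by $Y_{t_i}$. In the limit,
\[
(e^\lambda-1)\<g,\nu\>=\frac{e^\lambda-1}{\lambda}\<(L+\beta)g,\nu\> .
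\]
So $\nu$ is a nonzero weak solution of $(L^*+\beta-\lambda)\nu=0$. By elliptic regularity for measures \cite{BKR}, Schauder theory and the strong maximum principle, it has a positive density that solves this equation. \qed

\subsection{Proof of Theorem \ref{T3}}

\emph{Step 1: the norming.} Fix $\gamma<\lambda$ and define $m_t$ as in Section 3. By Lemma \ref{time}(a) and (b), if $s$ is large, then $Y_{t-s}<m_t<Y_{t+s}$ with $\P(\cdot\mid S)$-probability close to one, uniformly in large $t$. Theorem \ref{T2}(1) now shows that $\log(Y_t/m_t)$ is tight given $S$. A second use of Theorem \ref{T2}(1) gives a constant $C$ such that
\[
\limsup_{t\to\infty}|\log(m_{t+s}/m_t)-\lambda s|\le C\qquad\text{for every }s>0 .
\]
Iterate this with one large $s$, and use the monotonicity of $m_t$. We find that $m_t=e^{\lambda t+o(t)}$ and that \eqref{growth} holds for every $\Lambda>\lambda$.

By tightness, the functions $m_t$ obtained from different $\gamma$ are comparable. Choosing $\gamma/\Lambda>\alpha$ in Lemma \ref{time}(c), we see that $c_t\asymp m_t$ for every $\gamma$, and that $(Y_t/c_t)^\alpha$ is uniformly integrable for large $t$. Since $m_t$ does not depend on $\mu$, the variables $Y_t/c_t$ are also tight under each $\P_{\delta_x}$. Proposition \ref{add} therefore gives, for all real $s$ and $\sigma$,
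\begin{equation}\label{shift}
(Y_{t+s+\sigma}-e^{\lambda\sigma}Y_{t+s})/c_t\to0\qquad\text{in }\P_{\delta_x}\text{-probability.}
\end{equation}

\emph{Step 2: weak limits.} Let $t_i\to\infty$. By \eqref{ubar} and parabolic regularity, we may pass to a subsequence along which $V_{t_i+s}(f/c_{t_i})\to u(s)$, locally uniformly on $\R\times\R^d$. The limit solves \eqref{pde}, is at most $\bar u$, and satisfies $V_ru(s)=u(s+r)$. By \eqref{shift},
\begin{equation}\label{ulim}
V_{t_i+s}(e^{\lambda\sigma}f/c_{t_i})\to u(s+\sigma)\qquad\text{pointwise.}
\end{equation}
By monotonicity and concavity, $u(\sigma)$ is nondecreasing and $e^{-\lambda\sigma}u(\sigma)$ is nonincreasing in $\sigma$.

The process $\exp(-\<u(\sigma-s),X_s\>)$ is a bounded martingale in $s$. Letting $s$ run through the integers, we can thus define
\[
Z_\sigma=\lim_{s\to\infty}\<u(\sigma-s),X_s\>\in[0,\infty].
\]
Then $Z_\sigma$ is nondecreasing and $e^{-\lambda\sigma}Z_\sigma$ is nonincreasing in $\sigma$. By \eqref{ulim}, the conditional expectation of $\exp(-e^{\lambda\sigma}Y_{t_i}/c_{t_i})$ given $\F_s$ converges to that of $e^{-Z_\sigma}$, for each $s$. Hence
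\begin{equation}\label{weak}
\exp(-e^{\lambda\sigma}Y_{t_i}/c_{t_i})\to e^{-Z_\sigma}\qquad\text{weakly in }L^2(\P).
\end{equation}
Lemma \ref{time}(b) and concavity give
\[
\E(1-e^{-Z_{-\ell}})\le\<u(-\ell),\mu\>\le C_\gamma e^{-\gamma\ell}
\]
for every $\gamma<\lambda$. By Borel--Cantelli,
\begin{equation}\label{decay}
\limsup_{\ell\to\infty}Z_{-\ell}^{1/\ell}\le e^{-\lambda}\qquad\text{almost surely.}
\end{equation}
In particular, every $Z_\sigma$ is finite.

\emph{Step 3: linearization.} We claim that for integers $m$ and $j\ge0$,
\begin{equation}\label{lin}
\<P_ju(m-j-s),X_s\>\to Z_m\qquad\text{in probability as }s\to\infty .
\end{equation}
Put $g=u(m-j-s)$, $\zeta_s=\<g,X_{s+j}\>$ and $\zeta_s'=\<V_jg,X_s\>$. Both $\zeta_s$ and $\zeta'_s$ converge almost surely to $Z_m$, and the left side of \eqref{lin} is $\E(\zeta_s\mid\F_s)$. Since $V_rg\le\bar u$ for all $r\ge0$, the Feynman--Kac formula gives $P_jg\le e^{j\|k\|_\infty\bar u}V_jg$. By \eqref{var},
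\[
\E\big((\zeta_s-\zeta_s')^2\mid\F_s\big)\le C_j(1+\zeta_s')^2 .
\]
The Cauchy--Schwarz inequality now gives, for every $\epsilon>0$,
\[
|\E(\zeta_s\mid\F_s)-\zeta'_s|\le\epsilon+C_j^{1/2}(1+\zeta_s')\,\P\big(|\zeta_s-\zeta_s'|>\epsilon\mid\F_s\big)^{1/2}.
\]
The last term tends to zero in probability. This proves \eqref{lin}.

\emph{Step 4: strong convergence.} Apply Lemma \ref{ratio} with $\tau=1$, $g=u(m-n-s)$ and $\nu=X_s$. By \eqref{lin}, $a_j\to Z_{m-n+j}$ in probability. On $\{Z_m>0\}$ we obtain
\[
\frac{Z_{m-1}}{Z_m}\le\Big(\frac{Z_{m-\ell}}{Z_m}\Big)^{1/\ell}+\frac{C\ell}n,\qquad n\ge12\ell .
\]
Let $n\to\infty$ and then $\ell\to\infty$. By \eqref{decay}, $Z_{m-1}\le e^{-\lambda}Z_m$. This also holds on $\{Z_m=0\}$, by monotonicity. But $e^{-\lambda\sigma}Z_\sigma$ is nonincreasing, so it must be constant:
\[
Z_\sigma=e^{\lambda\sigma}Z,\qquad Z:=Z_0 .
\]
Use \eqref{weak} with $e^{\lambda\sigma}=1$ and with $e^{\lambda\sigma}=2$. It shows that $e^{-Y_{t_i}/c_{t_i}}$ converges weakly to $e^{-Z}$ and that the $L^2$ norms converge. The convergence is therefore strong. So $Y_{t_i}/c_{t_i}\to Z$ in probability, and almost surely along a further subsequence. By Step 1, $Z>0$ on $S$ and $\E Z^\alpha=1$. This proves (1).

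\emph{Step 5: proof of (2).} Let $h$ be the increasing limit of $e^{-\lambda\sigma}u(\sigma)$ as $\sigma\to-\infty$. We have
\[
\E\big(\exp(-e^{\lambda\sigma}Z)\mid\F_s\big)=\exp(-\<u(\sigma-s),X_s\>).
\]
Letting $\sigma\to-\infty$ gives $\E(Z\mid\F_s)=e^{-\lambda s}\<h,X_s\>$. By \eqref{harnack}, there are two cases. Either $e^{-\lambda\sigma}u(\sigma)\to\infty$ locally uniformly, and then $\E Z=\infty$. Or $h$ is positive and locally bounded. In that case, passing to the limit in \eqref{pde} shows that $e^{\lambda s}h$ solves the linear equation. So $h$ is an eigenfunction, $Z$ is integrable, and $Z=W(h)$.

\emph{Step 6: proof of (3).} It suffices to exclude the first case of Step 5. Every limit $Z$ is then a multiple of $W(\phi)$, and $\E Z^\alpha=1$ determines the multiple.

Suppose that the first case occurs. For $A>0$, put
\[
w(s,x)=-\log\E_{\delta_x}\exp(-Ae^{\lambda s}W(\phi))=\lim_{r\to\infty}V_{r+s}(Ae^{-\lambda r}\phi)(x),
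\]
where $V$ is extended to unbounded functions by monotone limits. This function solves \eqref{pde}, satisfies $V_rw(s)=w(s+r)$, and is at most $\bar u\wedge Ae^{\lambda s}\phi$. Hence there is $s_A$ such that $w(s)\le u(s)$ on the closed unit ball for $s\le s_A$.

Let $T$ be the hitting time of this ball. The bounded function $w-u$ solves a linear equation with potential $\beta-k(w+u)\le\beta$. For $s\le s_A$ and $r>0$, the Feynman--Kac formula stopped at $T\wedge r$ gives
\[
(w-u)(s,x)\le Ae^{\lambda s}\phi(x)\,\Pi_x^\phi(T>r).
\]
By recurrence, the right side vanishes as $r\to\infty$. So $w(s)\le u(s)$ for $s\le s_A$, and then for all $s$ by monotonicity of $V_r$. Letting $A\to\infty$ yields $\E\exp(-e^{\lambda s}Z)\le\P(W(\phi)=0)<1$ for all $s$. As $s\to-\infty$, this contradicts $Z<\infty$.

Finally, suppose that $\phi$ is bounded. Then $e^{-\lambda t}\<\phi,X_t\>$ is a martingale, and the equality in \eqref{var} bounds its variance by $2\|k\phi\|_\infty\<\phi,\mu\>/\lambda$. Hence $\E W(\phi)=\<\phi,\mu\>>0$. \qed

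\section{Proof of Theorem \ref{T4}}

Let $p_t(x,y)$ be the kernel of $P_t$, and set
\[
\pi_s(y)=\int p_s(x,y)\,\mu(\mathrm{d}x),\qquad H_s^t(y)=\frac{P_{t-s}f(y)}{P_tf(0)},\qquad Q_n^t=\<H_n^t,X_n\> .
\]
For integers $t\ge n+3$ we have
\[
Q^t_{n+1}-Q^t_n=\int H^t_{n+2}(y)D_n(y)\dd y,\qquad D_n(y)=\<p_1(\cdot,y),X_{n+1}\>-\<p_2(\cdot,y),X_n\> .
\]
The noise $D_n$ does not depend on $t$. Clearly $\E|D_n(y)|\le2\pi_{n+2}(y)$. Since $p_1$ is bounded, \eqref{var} gives $\E D_n(y)^2\le C\pi_{n+2}(y)$. Lemma \ref{kernel} therefore yields
\[
\E\sup_{t\ge n+3}|Q_{n+1}^t-Q_n^t|\le C\int\sup_{t\ge n+3}H^t_{n+2}\,\big(\pi_{n+2}\wedge\pi_{n+2}^{1/2}\big)\dd y\le Ce^{-cn}.
\]
By \eqref{var} again, the second moment of $Y_t/P_tf(0)-Q^t_{t-2}$ is at most $C/P_tf(0)$, which is exponentially small. Summing these bounds, we get
\begin{equation}\label{unif}
\E\sup_{t\ge n+3,\ t\in\mathbb N}\Big|\frac{Y_t}{P_tf(0)}-Q_n^t\Big|\le Ce^{-cn}.
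\end{equation}
In particular, this supremum tends to zero almost surely as $n\to\infty$.

Lemma \ref{kernel} also gives $Q_n^t\le C\<e^{\kappa|\cdot|},X_n\>$, and this bound is integrable. So $Y_t/P_tf(0)$ is almost surely bounded along the integers. Proposition \ref{add} and Corollary \ref{mean} now show that
\begin{equation}\label{floor}
\frac{Y_t}{P_tf(0)}-\frac{Y_{\lfloor t\rfloor}}{P_{\lfloor t\rfloor}f(0)}\to0\qquad\text{almost surely.}
\end{equation}
Since $\E Y_t\asymp P_tf(0)$, we have $\limsup Y_t/\E Y_t<\infty$ almost surely.

Suppose that $P_tf/P_tf(0)\to h$ along some family of times. By Corollary \ref{mean} and dominated convergence, $Q_n^{\lfloor t\rfloor}\to e^{-\lambda n}\<h,X_n\>$ for each $n\ge1$, and $\E Y_t/P_tf(0)\to\<h,\mu\>$. By \eqref{unif} and \eqref{floor}, $Y_t/P_tf(0)\to W(h)$ almost surely. The bound \eqref{unif} also gives $\E W(h)=\<h,\mu\>$, so convergence in $L^1$ follows from Scheff\'e's lemma.

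Every sequence of times has a subsequence of this kind. Along it, $c_t/\E Y_t$ has a positive finite limit. Hence $c_t\asymp\E Y_t$, and $W(h)>0$ on $S$ by Theorem \ref{T3}(1). \qed

\section{Appendix A: Ratio limits for Feynman--Kac semigroups}

The environment is bounded, and $\lambda=\lambda_2$. The parabolic Harnack inequality \cite{AS} then holds with constants that do not depend on the location. In particular, for every $\tau>0$ there is $c\in(0,1)$ such that
\begin{equation}\label{lazy}
P_{2\tau}g\ge cP_\tau g\qquad\text{for all bounded }g\ge0 .
\end{equation}

\begin{lemma}\label{ratio}
For every $\tau>0$ there is $C_\tau$ with the following property. Let $g\ge0$ be bounded, let $\nu$ be a finite measure, and put $a_j=\<P_{j\tau}g,\nu\>$. Then $a_{n-1}\le C_\tau a_n$ for $n\ge2$. If $1\le\ell\le n/12$ and $a_n>0$, then
\[
\Big(\frac{a_n}{a_{n+\ell}}\Big)^{1/\ell}-\frac{C_\tau\ell}n\ \le\ \frac{a_{n-1}}{a_n}\ \le\ \Big(\frac{a_{n-\ell}}{a_n}\Big)^{1/\ell}+\frac{C_\tau\ell}n .
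\]
\end{lemma}

\begin{proof}
We take $C_\tau=6/c$. The first claim follows from \eqref{lazy}. Put $T=P_\tau$ and $R=T-cI$. By \eqref{lazy}, $RT$ preserves positivity. Hence so does $R^jT^N=(RT)^jT^{N-j}$ for $j\le N$.

Let $m=\lfloor n/3\rfloor$ and $N=n-m$, so that $m-\ell\ge n/6$ and $m+\ell\le N$. Expanding $T^i=(cI+R)^i$, we find for $0\le i\le N$ that
\[
a_{N+i}=c^i\sum_{j=0}^i\binom ijd_j,\qquad d_j=c^{-j}\<R^jT^Ng,\nu\>\ge0 .
\]
Let $J$ take the values $j=0,\dots,m$ with probabilities proportional to $\binom mjd_j$. Then $ca_{n-1}/a_n=1-EJ/m$. By Jensen's inequality,
\begin{align*}
c^\ell\,\frac{a_{n-\ell}}{a_n}&=E\prod_{i=0}^{\ell-1}\Big(1-\frac J{m-i}\Big)_+\ge\Big(1-\frac{EJ}{m-\ell}\Big)_+^{\ell},\\
c^{-\ell}\,\frac{a_{n+\ell}}{a_n}&\ge E\prod_{i=1}^{\ell}\Big(1-\frac J{m+i}\Big)^{-1}\ge\Big(1-\frac{EJ}{m+\ell}\Big)^{-\ell}.
\end{align*}
Take $\ell$-th roots, and use $|EJ/(m\pm\ell)-EJ/m|\le\ell/(m-\ell)\le6\ell/n$.
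\end{proof}

For admissible $f$ we have, locally uniformly in $x$,
\begin{equation}\label{rate}
P_tf(x)=e^{\lambda t+o(t)} .
\end{equation}
For the lower bound, compare $P_1f$ with the principal eigenfunction of a large ball. If $f\equiv1$, the upper bound is the assumption $\lambda_\infty=\lambda_2$. If $f$ has compact support, it follows from $f\le Ch$ for an eigenfunction $h$.

\begin{corollary}\label{mean}
Let $f$ be admissible. Then $P_{t+s}f(x)/P_tf(x)\to e^{\lambda s}$ for each $x$, locally uniformly in $s$. For every $\epsilon>0$ there is $C$ such that
\begin{equation}\label{potter}
C^{-1}e^{(\lambda-\epsilon)s}\le\frac{P_{t+s}f(0)}{P_tf(0)}\le Ce^{(\lambda+\epsilon)s},\qquad t\ge1,\ s\ge0 .
\end{equation}
Every sequence of times tending to infinity has a subsequence along which $P_{t+s}f/P_tf(0)\to e^{\lambda s}h$, locally uniformly in $(s,x)$, for some eigenfunction $h$.
\end{corollary}

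\begin{proof}
Fix $\tau>0$. Apply Lemma \ref{ratio} with $\nu=\delta_x$, $n=\lfloor t/\tau\rfloor$, $g=P_{t-n\tau}f$ and $\ell=\lceil\delta n\rceil$. By \eqref{rate}, both $\ell$-th roots tend to $e^{-\lambda\tau}$. Letting $\delta\downarrow0$ gives the ratio limit. Local uniformity and \eqref{potter} follow from the uniform convergence theorem for regularly varying functions \cite{BGT}, applied in the variable $e^t$.

By Harnack's inequality, the solutions $P_{t+s}f(x)/P_tf(0)$ are locally bounded in $(s,x)$, uniformly in large $t$. They are therefore relatively compact. Each limit is a positive solution of the linear equation, and the ratio limit shows that it has the form $e^{\lambda s}h(x)$.
\end{proof}

\section{Appendix B: A weighted heat kernel estimate}

We assume the hypotheses of Theorem \ref{T4}, and use $\pi_s$ and $H_s^t$ from Section 5. Condition \eqref{two} allows us to choose $0<\kappa<v$ such that
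\begin{equation}\label{kv}
2(\lambda-\bar\beta)<\kappa^2,\qquad \kappa v<\lambda .
\end{equation}

\begin{lemma}\label{bridge}
With $T=|y|/\kappa$, we have $\ \liminf_{|y|\to\infty}T^{-1}\log P_T\mathbf 1_{B(y,1)}(0)\ge\bar\beta-\kappa^2/2$.
\end{lemma}

\begin{proof}
Fix $\delta\in(0,1)$, and put $T'=(1-\delta)T$ and $A=B(y,\delta|y|)$. Apply Jensen's inequality to a Brownian bridge whose endpoint $U$ is uniform in $A$. This gives
\[
P_{T'}\mathbf 1_A(0)\ge\frac{|A|}{(2\pi T')^{d/2}}\exp\Big(-\frac{(1+\delta)^2|y|^2}{2T'}+T'\int_0^1E\beta(rU+G_r)\dd r\Big),
\]
where $G_r$ is an independent centered Gaussian vector with covariance $T'r(1-r)I$. For fixed $r>0$, the law of $rU+G_r$ is within $o(1)$, in total variation, of the uniform law on $B(ry,\delta r|y|)$. By Fatou's lemma the integral is at least $\bar\beta-o(1)$.

Since $\beta$ is bounded, $P_{\delta T}\mathbf 1_{B(y,1)}\ge e^{-C\delta T-o(T)}$ on $A$, with $C$ independent of $\delta$. Multiply the two bounds and let $\delta\downarrow0$.
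\end{proof}

\begin{lemma}\label{kernel}
There are $c,C>0$ such that, for $1\le s\le t-1$ and $y\in\R^d$,
\[
H_s^t(y)\le Ce^{\kappa|y|},\qquad H_s^t(y)\big(\pi_s(y)\wedge\pi_s(y)^{1/2}\big)\le Ce^{-c(s+|y|)} .
\]
\end{lemma}

\begin{proof}
Choose $\eta\in(0,1)$ with $(1+\eta)\kappa<v$. Then take a small $\epsilon>0$ and put $\lambda'=\lambda+2\epsilon$. No constant below depends on $s$, $t$ or $y$. Define
\[
\psi=\frac1{P_{t-s}f(0)}\int_0^\infty e^{-\lambda'r}P_{t-s+r}f\dd r .
\]
Then $(\frac12\Delta+\beta-\lambda')\psi\le0$ and $P_r\psi\le e^{\lambda'r}\psi$. By \eqref{potter}, $C^{-1}\le\psi(0)\le C$. Harnack's inequality gives $\psi(y)\le CP_1\psi(z)\le C\psi(z)$ for $|y-z|\le1$. Together with \eqref{potter}, it also gives
\begin{equation}\label{Hpsi}
H_s^t\le Ce^{-(\lambda-\epsilon)s}\psi .
\end{equation}
For $T=|y|/\kappa$ we have $\psi(0)\ge c\,e^{-\lambda'T}\psi(y)P_T\mathbf 1_{B(y,1)}(0)$. If $\epsilon$ is small, Lemma \ref{bridge} and \eqref{kv} yield
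\begin{equation}\label{psigrowth}
\psi(y)\le Ce^{\kappa|y|}.
\end{equation}
This proves the first bound.

The function $q_r=e^{-\lambda'r}\pi_r/\psi$ satisfies $\partial_rq\le\frac12\psi^{-2}\nabla\cdot(\psi^2\nabla q)$. For $r\ge1$, put
\[
F(r)=\int q_r^{1+\eta}e^{4\eta\kappa|y|}\psi^2\dd y .
\]
We may integrate by parts, since $\pi_r$ and its gradient have Gaussian decay, while $\psi$, $1/\psi$ and $\nabla\psi$ grow at most exponentially. We obtain
\[
F'(r)\le\frac{1+\eta}2\int q_r^{1+\eta}e^{4\eta\kappa|y|}\psi^2\big(4\eta\kappa|\nabla\log q_r|-\eta|\nabla\log q_r|^2\big)\dd y\le2(1+\eta)\eta\kappa^2F(r).
\]
Also $F(1)\le C$, by \eqref{psigrowth}. Harnack's inequality gives $q_s(y)\le Cq_{s+1}(z)$ for $|y-z|\le1$. Hence
\[
q_s(y)^{1+\eta}e^{4\eta\kappa|y|}\psi(y)^2\le CF(s+1)\le Ce^{2(1+\eta)\eta\kappa^2s}.
\]
Write $\varrho=q_s\psi^2$. Multiplying by $\psi^{2\eta}$ and using \eqref{psigrowth}, we get
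\[
\varrho(y)^{1+\eta}\le C\exp\big(2\eta\kappa((1+\eta)\kappa s-|y|)\big).
\]
So $\varrho(y)\le Ce^{-c_1|y|}$ for $|y|\ge vs$, where $c_1>0$ does not depend on $\epsilon$. The same use of Harnack's inequality gives, for every $y$,
\[
\varrho(y)\le C\int q_{s+1}\psi^2\dd z\le C\<\psi,\mu\>\le C .
\]

By \eqref{Hpsi}, $\pi_sH_s^t\le Ce^{3\epsilon s}\varrho$. For $|y|\ge vs$ this is at most $Ce^{3\epsilon s-c_1|y|}$. For $|y|\le vs$, \eqref{Hpsi} and \eqref{psigrowth} give
\[
\big(H_s^t\pi_s^{1/2}\big)^2=H_s^t\cdot\pi_sH_s^t\le Ce^{(4\epsilon+\kappa v-\lambda)s}.
\]
Since $\kappa v<\lambda$, both estimates have the required form when $\epsilon$ is small.
\end{proof}

\end{document}
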